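\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Grass}{\operatorname{Grass}}

\title{A short proof for the cohomology of determinantal smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Zach has shown that, below the middle degree, the smoothing of an isolated
  determinantal singularity has the cohomology of a Grassmannian. We derive
  his theorem in full from classical Morse theory, applied to one explicit
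  function on a smooth manifold. The argument works for homotopy groups.
  As a consequence, the integral cohomology of a determinantal smoothing
  has no torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and results}

The subject of this note is the vanishing topology of \textit{isolated
determinantal singularities} (IDS). Unlike the Milnor fiber of an isolated
complete intersection singularity, the smoothing of an IDS can have reduced
cohomology below the middle degree. This cohomology was determined by Zach
in \cite{Zach21}. Our aim is an elementary proof of his result.

Fix integers $1\leq s\leq m\leq n$ and put $r=s-1$. Let
$M_{m,n}^s\subset\CC^{m\times n}$ be the variety of matrices of rank $<s$.
Its open stratum
\[
  V=\{y\in\CC^{m\times n}:\rank y=r\}
\]
is a complex manifold of codimension $(m-r)(n-r)$. Given a holomorphic germ
\[
  A\colon(\CC^p,0)\to(\CC^{m\times n},0),
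\]
let $X_A^s=A^{-1}(M_{m,n}^s)$ be the complex space defined by the $s$-minors
of $A$. It is an IDS of type $(m,n,s)$ if it has the expected dimension
\[
  d=p-(m-r)(n-r)
\]
and is smooth away from the origin. It is called \textit{smoothable} if $p$
is less than the codimension of the singular locus of $M_{m,n}^s$, that is,
if
\begin{equation}
  r=0\qquad\textnormal{or}\qquad p<(m-r+1)(n-r+1).
  \label{eqn:Smoothable}
\end{equation}
Let $B\subset\CC^p$ be a sufficiently small closed ball centered at $0$ and
$A_t$ a holomorphic unfolding of $A_0=A$. We call a parameter $t$
\textit{admissible} if $A_t$ is transverse on $B$ to each of the manifolds
of matrices of fixed rank. For sufficiently small admissible $t$, the space
\[
  M=B\cap A_t^{-1}(M_{m,n}^s)
\]
is the \textit{determinantal smoothing} of the smoothable IDS $(X_A^s,0)$.
By (\ref{eqn:Smoothable}) and transversality,
\begin{equation}
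  \rank A_t(x)\geq r\qquad\textnormal{for all }x\in B.
  \label{eqn:RankBound}
\end{equation}
Hence $A_t$ maps $M$ to $V$, and the cokernels $E_x=\CC^m/\im A_t(x)$ form a
vector bundle $E$ on $M$. We also obtain a map
\[
  g\colon M\to\Grass(r,m),\qquad x\mapsto\im A_t(x)
\]
to the Grassmannian of $r$-planes in $\CC^m$. All (co-)homology is taken with
integer coefficients, and $H^{\leq d}$ denotes the ring $H^\bullet/H^{>d}$.

\begin{theorem}[{Zach, \cite[Theorem 1.1]{Zach21}}]
  \label{thm:Main}
  For every smoothable IDS of type $(m,n,s)$ and dimension $d$, pullback
  along $g$ induces an embedding of graded rings
  \[
    H^{\leq d}(\Grass(s-1,m))\hookrightarrow H^\bullet(M).
  \]
  Its cokernel vanishes in all degrees other than $d$, and its image is the
  subalgebra generated by the Segre classes of $E$.
\end{theorem}

The only earlier proof we know of is the original one. It first reduces the
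problem to generic linear sections of $M_{m,n}^s$ by the bouquet
decomposition of \cite{Zach18}, which rests on L\^e's carrousel and
Tib\u{a}r's handlebody theorem \cite{Tibar}. These sections are compared with
$V$ by an induction along a generic flag, using variation sequences and
stratified Morse theory for non-proper functions. The cohomology of $V$ is
computed from the Cartan model, and a versal unfolding is used to keep track
of $E$.

None of these steps will be needed here. We prove the following stronger
statement directly. Recall that a map is \textit{$d$-connected} if, for all
base points, it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$.

\begin{theorem}
  \label{thm:Homotopy}
  In the setting of Theorem \ref{thm:Main}, the map
  $g\colon M\to\Grass(r,m)$ is $d$-connected.
\end{theorem}

The proof uses the function
\begin{equation}
  \phi_t(x,y)=
  \frac{|A_t(x)-y|^2}
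  {\left(|{\wedge^r y}|^2\,(1+|x|^2+|y|^2)\right)^{1/(r+2)}}
  \label{eqn:TheFunction}
\end{equation}
on $B\times V$. Here $\wedge^r y$ is the vector of $r$-minors of $y$, with
$\wedge^0y=1$, and all norms are Euclidean. The zero set of $\phi_t$ is a
copy of $M$. The denominator keeps the sublevel sets away from the singular
locus of $M_{m,n}^s$, and it forces Morse indices to exceed $d$. At the same
time it vanishes so slowly at $y=0$ that a sublevel set contains a
deformation retract of $V$ once $t$ is small. This allows us to compare $M$
with $V$ in a single step.

\begin{corollary}
  \label{cor:Torsion}
  The group $H^\bullet(M)$ is free Abelian, and $M$ is simply connected if
  $d\geq2$.
\end{corollary}

\noindent
When $A$ is a generic linear embedding and $A_t$ a generic translate of it,
$M$ is a smooth complex link of $M_{m,n}^s$ in the sense of \cite{Zach21}.
Whether the middle cohomology of these links can have torsion was left open
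in \cite[Section 4.3]{Zach21}. The two theorems and the corollary are proved
in Section \ref{sec:Implications}.

\begin{remark}
  Several of our ingredients are borrowed. Replacing $X_A^s$ by the
  equations $y=A(x)$ on $\CC^p\times M_{m,n}^s$ is the ``standard
  transformation'' of \cite[Section 3.1]{Zach18}. The compact model of $V$,
  its fibration by Stiefel manifolds, and the inequality
  (\ref{eqn:DimensionBound}) all appear in \cite{Zach21}. Lemma
  \ref{lem:Bott} is Bott's proof of the Lefschetz theorem \cite{Bott}, in the
  vector-valued form familiar from Griffiths \cite{Griffiths}. Proposition
  \ref{prp:Stratum} is a local Lefschetz theorem of the kind studied by Hamm,
  L\^e, Goresky, and MacPherson \cite{HammLe,Hamm83,GM}; for $r=0$ it is
  Hamm's connectivity theorem for complete intersections \cite{Hamm71}.
  A projective counterpart of Theorem \ref{thm:Main} follows from the work of
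  Fulton and Lazarsfeld \cite{FL}, see \cite[Section 1]{Debarre}.

  No result of these papers is assumed below. Our contribution is the
  function (\ref{eqn:TheFunction}) and the scaling argument in Section
  \ref{sec:Scaling}. We take as known the existence of Milnor balls, classical
  Morse theory, the theorem of Andreotti and Frankel on Stein manifolds, and
  textbook topology.
\end{remark}

\section{Morse theory for zero loci}

\subsection{The Levi form}

Let $\psi$ be a smooth real function on a complex manifold and $H$ its real
Hessian in holomorphic coordinates. The \textit{Levi form} of $\psi$ is
\[
  L_\psi(v)=\sum_{j,k}\frac{\partial^2\psi}{\partial z_j\partial\bar z_k}
  v_j\bar v_k
  =\tfrac14\left(H(v,v)+H(Jv,Jv)\right),
\]
where $J$ is multiplication by $\sqrt{-1}$. For a holomorphic map $F$ to
$\CC^c$ one has, wherever $F\neq0$,
\begin{equation}
  L_{\log|F|^2}(v)=
  \frac{|F|^2\,|\D F(v)|^2-|\langle\D F(v),F\rangle|^2}{|F|^4}.
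  \label{eqn:Levi}
\end{equation}
This is non-negative, and it is zero exactly when $\D F(v)\in\CC\cdot F$.

If $L_\psi$ is negative definite on a complex subspace $K$ at a
non-degenerate critical point of $\psi$, then the Morse index $\mu$ at that
point satisfies
\begin{equation}
  \mu\geq\dim_\CC K.
  \label{eqn:Index}
\end{equation}
Indeed, $H$ is positive definite on a real subspace $P$ of real codimension
$\mu$. Then $P\cap JP$ is a complex subspace of complex codimension
$\leq\mu$ on which $L_\psi$ is positive definite, so it meets $K$ only in $0$.

\subsection{Bott's argument on a manifold with boundary}

\begin{lemma}
  \label{lem:Bott}
  Let $N$ be a closed domain with smooth boundary in a complex manifold of
  dimension $d+c$, where $c\geq1$. Let $F\colon N\to\CC^c$ be holomorphic, let
  $h>0$ be a smooth function on $N$ with $L_{\log h}$ positive definite,
  and put $\phi=|F|^2/h$. Let $\delta>0$ and suppose that
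  \begin{itemize}
    \item[(a)] $0$ is a regular value of $F$ and of $F|_{\partial N}$,
    \item[(b)] the set $\{\phi\leq\delta\}$ is compact,
    \item[(c)] $\phi|_{\partial N}$ has no critical value in $(0,\delta]$.
  \end{itemize}
  Then the inclusion of $Z=F^{-1}(0)$ in $U=\{\phi<\delta\}$ is
  $d$-connected.
\end{lemma}

\begin{proof}
  Let $f\colon(D^i,\partial D^i)\to(U,Z)$ be a map from a disc of dimension
  $0\leq i\leq d$. We have to deform it into $Z$ within $U$, keeping it fixed
  on $\partial D^i$. By (a) and (b), $Z$ is a compact submanifold transverse
  to $\partial N$. It therefore has an open tubular neighborhood $W\subset U$
  which strongly deformation retracts onto it
  \cite[Section 4.6]{Hirsch}. By (b) and Sard's theorem there are regular
  values $0<a<b<\delta$ of $\phi$ with
  \[
    \{\phi\leq a\}\subset W,\qquad f(D^i)\subset\{\phi\leq b\}.
  \]
  So it suffices to show that $\{\phi\leq b\}$ is obtained from
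  $\{\phi\leq a\}$, up to homotopy, by attaching cells of dimension $>d$.

  Consider $\psi=\log\phi=\log|F|^2-\log h$ on the compact set
  $Y=\{a\leq\phi\leq b\}$. At each point of $Y$ the complex subspace
  \[
    K=\{v:\D F(v)\in\CC\cdot F\}
  \]
  has dimension at least $(d+c)-(c-1)=d+1$. By (\ref{eqn:Levi}), $L_\psi$
  agrees with $-L_{\log h}$ on $K$ and is negative definite there.

  The critical points of $\psi$ avoid the levels $\phi=a$ and $\phi=b$, and by
  (c) they avoid $\partial N$. Hence a $C^2$-small perturbation, compactly
  supported in the interior of $Y$, turns $\psi$ into a Morse function. As $Y$
  is compact, its Levi form is still negative definite on a
  $(d+1)$-dimensional subspace at every point. By (\ref{eqn:Index}) all its
  critical points have index $\geq d+1$.

  By (c) and a partition of unity, we may choose a gradient-like vector field
  for this function which is tangent to $\partial N$. Its flow preserves
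  $\partial N$, so the usual handle attachment argument
  \cite[Theorems 3.1 and 3.2]{Milnor} applies: passing from $\{\phi\leq a\}$
  to $\{\phi\leq b\}$ attaches one cell of dimension $\mu$ for each critical
  point of index $\mu$.
\end{proof}

\section{The smoothing and the open stratum}

We keep the notation of the introduction. The goal of this section is:

\begin{proposition}
  \label{prp:Stratum}
  For all sufficiently small admissible $t$, the map $A_t\colon M\to V$ is
  $d$-connected.
\end{proposition}

\subsection{Milnor balls}

At a point $x\neq0$ of $X_A^s$, the differentials of the $s$-minors of $A$
span a space of dimension $(m-r)(n-r)>0$, because $X_A^s$ is smooth of that
codimension. On $\CC^{m\times n}$, the differentials of the $s$-minors vanish
at matrices of rank $<r$, and at $y\in V$ their common kernel is $T_yV$. Hence
$A(x)\in V$ and $A$ is transverse to $V$ at $x$.

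All sufficiently small spheres centered at an isolated singular point of an
analytic set are transverse to that set \cite[Chapter 2]{Looijenga}. The ball
$B$ is chosen so that this holds for $X_A^s$ and all spheres in $B$ centered at
$0$. Writing $S_x$ for the sphere through $x$, we obtain
\begin{equation}
  A(x)\in V\quad\textnormal{and}\quad
  \D A(T_xS_x)+T_{A(x)}V=\CC^{m\times n}
  \label{eqn:Transversality}
\end{equation}
for all $x\neq0$ in $B\cap X_A^s$.

\begin{lemma}
  \label{lem:Collar}
  Let $B'\subset B$ be a smaller closed ball centered at $0$. For all
  sufficiently small admissible $t$, the map $A_t|_{\partial B}$ is transverse
  to $V$, and $M'=M\cap B'$ is a deformation retract of $M$.
\end{lemma}

\begin{proof}
  Let $R$ be the compact shell between $\partial B'$ and $\partial B$.
  Condition (\ref{eqn:Transversality}), with $A_t$ in place of $A$, is an open
  condition on the closed set of pairs $(x,t)$ with $x\in R$ and
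  $A_t(x)\in M_{m,n}^s$. It holds for $t=0$, and so by compactness it holds for
  all small $t$. This gives the first claim. It also shows that $|x|^2$ has no
  critical point on $M\cap R$, which gives the second.
\end{proof}

\subsection{The Morse function}
\label{sec:MorseFunction}

We will apply Lemma \ref{lem:Bott} with $c=mn$ to $N=B\times V$, which has
complex dimension $d+mn$ and boundary $\partial B\times V$. We take
\[
  F_t(x,y)=A_t(x)-y,\qquad
  h(x,y)=\left(|{\wedge^r y}|^2\,(1+|x|^2+|y|^2)\right)^{1/(r+2)},
\]
so that $|F_t|^2/h$ is the function $\phi_t$ from (\ref{eqn:TheFunction}).
The zero set of $F_t$ is the graph of $A_t\colon M\to V$. Formula
(\ref{eqn:Levi}), applied to the maps $\wedge^ry$ and $(1,x,y)$, shows that
$L_{\log h}$ is positive definite on $N$.

Hypothesis (a) says that $A_t$ and $A_t|_{\partial B}$ are transverse to $V$.
This holds for small admissible $t$ by Lemma \ref{lem:Collar}. The next lemma
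provides (b) and (c), with a constant $\delta$ that does not depend on $t$.

\begin{lemma}
  \label{lem:Sublevel}
  There is a $\delta>0$ such that, for all sufficiently small admissible $t$,
  the set $\{\phi_t\leq\delta\}$ is compact and $\phi_t|_{\partial N}$ has no
  critical value in $(0,\delta]$.
\end{lemma}

\begin{proof}
  For $x\in B$ and $|y|\to\infty$ we have $h=O(|y|^{2(r+1)/(r+2)})=o(|y|^2)$.
  Hence the sets $\{\phi_t\leq1\}$ are bounded, uniformly for small $t$. The
  function $h$ extends continuously to $B\times M_{m,n}^s$. Where $\rank y<r$ it
  vanishes, while $A_t(x)\neq y$ by (\ref{eqn:RankBound}). Therefore
  \[
    \{\phi_t\leq\delta\}=
    \{(x,y)\in B\times M_{m,n}^s:|A_t(x)-y|^2\leq\delta\,h(x,y)\}
  \]
  is closed in $\CC^p\times\CC^{m\times n}$. So it is compact for every
  $\delta\leq1$.

  Suppose that no $\delta\in(0,1]$ satisfies the second claim. Then there are
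  parameters $t_j\to0$ and critical points $z_j$ of
  $\phi_{t_j}|_{\partial N}$ with $0<\phi_{t_j}(z_j)\to0$. The $z_j$ are
  bounded, so the non-zero vectors $w_j=F_{t_j}(z_j)$ tend to $0$. After passing
  to a subsequence, $w_j/|w_j|$ converges to a unit vector $w$, and $z_j$
  converges to a point $z=(x,A(x))$ with $x\in\partial B\cap X_A^s$. By
  (\ref{eqn:Transversality}) we have $z\in\partial N$, so $\log h$ is smooth
  near $z$. The equation $\D\log\phi_{t_j}=0$ on $T_{z_j}\partial N$ reads
  \[
    2\operatorname{Re}\left\langle\D F_{t_j}(v),\frac{w_j}{|w_j|}\right\rangle
    =|w_j|\cdot\D\log h(v)
    \qquad\textnormal{for all }v\in T_{z_j}\partial N.
  \]
  In the limit, $\operatorname{Re}\langle\D F_0(v),w\rangle=0$ for all
  $v\in T_z\partial N$. But (\ref{eqn:Transversality}) says that $\D F_0$ maps
  $T_z\partial N$ onto $\CC^{m\times n}$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{prp:Stratum}}
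\label{sec:Scaling}

Every $y\in V$ has a singular value decomposition
\[
  y=\sum_{j=1}^r\sigma_j(y)\,v_jw_j^*
\]
with all $\sigma_j(y)>0$ and orthonormal systems $(v_j)$ in $\CC^m$ and $(w_j)$
in $\CC^n$. One has $|{\wedge^ry}|=\sigma_1(y)\cdots\sigma_r(y)$. The matrix
$u(y)=\sum_jv_jw_j^*$ is the partial isometry in the polar decomposition of
$y$. It has norm $\sqrt r$, and it depends continuously on $y\in V$ because the
rank is constant.

For $\eta>0$, let $O_\eta\subset V$ be the set where all $\sigma_j$ equal
$\eta$. It is an orbit of $\mathrm U(m)\times\mathrm U(n)$ and hence path
connected. The matrix
\[
  \rho_\tau(y)=(1-\tau)\,y+\tau\eta\,u(y),\qquad0\leq\tau\leq1,
\]
has the non-zero singular values $(1-\tau)\sigma_j(y)+\tau\eta$. Thus $\rho$ is
a deformation retraction of $V$ onto $O_\eta$.

We now make the following choices, in this order.
\begin{itemize}
  \item Take $\delta$ as in Lemma \ref{lem:Sublevel}.
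  \item Put $C=1+\sqrt r$ and take $\eta>0$ with $C^2\eta^{4/(r+2)}<\delta$.
  \item Using $A(0)=0$, take a smaller closed ball $B'\subset B$ centered at
    $0$ on which $|A|<\eta$.
  \item Let $t$ be admissible and so small that $|A_t|\leq\eta$ on $B'$ and
    that Lemmas \ref{lem:Collar} and \ref{lem:Sublevel} apply.
\end{itemize}
Put $U=\{\phi_t<\delta\}$ and $M'=M\cap B'$. By Lemmas \ref{lem:Bott} and
\ref{lem:Collar}, the map
\[
  \Gamma\colon M'\to U,\qquad x\mapsto(x,A_t(x))
\]
is $d$-connected. Its composite with the projection $\pr\colon U\to V$ is
$A_t|_{M'}$, and $M'$ is a deformation retract of $M$. It therefore remains to
show that $\pr$ is bijective on $\pi_i$ for $i\leq d$.

We use the following criterion. A point $(x,y)\in N$ lies in $U$ if, for some
$0<\lambda\leq\eta$,
\begin{equation}
  |A_t(x)-y|\leq C\lambda\qquad\textnormal{and}\qquad
  \sigma_j(y)\geq\lambda\quad\textnormal{for }j=1,\dots,r.
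  \label{eqn:Criterion}
\end{equation}
Indeed, in that case $h(x,y)\geq\lambda^{2r/(r+2)}$, and so
$\phi_t(x,y)\leq C^2\lambda^{4/(r+2)}<\delta$.

Every point of $B'\times O_\eta$ satisfies (\ref{eqn:Criterion}) with
$\lambda=\eta$. So we have an inclusion
\[
  \iota\colon B'\times O_\eta\hookrightarrow U,
\]
and $\pr\circ\,\iota$ is a homotopy equivalence. Next, let $x\in M'$,
$y=A_t(x)$, and $0<\tau\leq1$. Then
\[
  |A_t(x)-\rho_\tau(y)|=\tau\,|y-\eta\,u(y)|\leq C\tau\eta,
\]
so $(x,\rho_\tau(y))$ satisfies (\ref{eqn:Criterion}) with $\lambda=\tau\eta$.
Hence $x\mapsto(x,\rho_\tau(A_t(x)))$, $0\leq\tau\leq1$, is a homotopy within
$U$ from $\Gamma$ to a map that factors through $\iota$.

Since $\Gamma$ is surjective on $\pi_0$, it follows that $M'$ is non-empty and
$U$ is path connected. Since $\Gamma$ is surjective on $\pi_i$ for $i\leq d$,
so is $\iota$. On the other hand, $\iota$ is injective on every $\pi_i$ because
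$\pr\circ\,\iota$ is a homotopy equivalence. Thus $\iota$ is bijective on
$\pi_i$ for $i\leq d$, and then so is $\pr$. \qed

\section{Implications for the cohomology of the smoothing}
\label{sec:Implications}

\subsection{Proof of Theorem \ref{thm:Homotopy}}

The map $g$ is the composite of $A_t\colon M\to V$ with
\[
  \gamma\colon V\to\Grass(r,m),\qquad y\mapsto\im y.
\]
By Proposition \ref{prp:Stratum} it suffices to show that $\gamma$ is bijective
on $\pi_i$ for $i\leq d$. For $r=0$ both spaces are points. For $r>0$, condition
(\ref{eqn:Smoothable}) and $m\leq n$ give
\begin{equation}
  d=p-(m-r)(n-r)\leq m+n-2r\leq2(n-r).
  \label{eqn:DimensionBound}
\end{equation}
Now $\gamma$ is a fiber bundle whose fiber is the space of linear surjections
$\CC^n\to\CC^r$. By the Gram--Schmidt process, this space is homotopy
equivalent to the Stiefel manifold of orthonormal $r$-frames in $\CC^n$. The
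latter is an iterated bundle of the spheres
$S^{2n-1},S^{2n-3},\dots,S^{2(n-r)+1}$ and is therefore $2(n-r)$-connected. The
claim follows from (\ref{eqn:DimensionBound}) and the homotopy sequence of
$\gamma$. \qed

\subsection{Proof of Theorem \ref{thm:Main}}

Write $G=\Grass(r,m)$. By Theorem \ref{thm:Homotopy}, the mapping cylinder of
$g$ has vanishing homology relative to $M$ in degrees $\leq d$. By the universal
coefficient theorem the same holds for cohomology. Hence
\[
  g^*\colon H^i(G)\to H^i(M)
\]
is bijective for $i<d$ and injective for $i=d$.

The manifold $M$ is homotopy equivalent to its interior. This is a closed
complex submanifold of an open ball, hence a Stein manifold of dimension $d$. By
the theorem of Andreotti and Frankel \cite{AF}, the integral cohomology of such
a manifold vanishes in degrees $>d$. Therefore the ring homomorphism $g^*$ has
kernel exactly $H^{>d}(G)$, and its cokernel is concentrated in degree $d$.

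Finally, let $0\to S\to\mathcal O^m\to Q\to0$ be the tautological sequence on
$G$. The ring $H^\bullet(G)$ is generated by the Chern classes of $S$, see
\cite[\S14]{MS}. By the definition of $g$ we have $E=g^*Q$, so the total Segre
class of $E$ is
\[
  s(E)=c(E)^{-1}=g^*\left(c(Q)^{-1}\right)=g^*c(S).
\]
Thus the Segre classes of $E$ generate the image of $g^*$. \qed

\subsection{Proof of Corollary \ref{cor:Torsion}}

The Grassmannian $G$ is connected and has a decomposition into cells of even
dimension. So it is simply connected and its homology is free. Theorem
\ref{thm:Homotopy} shows that $M$ is simply connected for $d\geq2$, and that
$H_i(M)\cong H_i(G)$ is free for $i<d$. The universal coefficient theorem then
gives
\[
  H^i(M)\cong\operatorname{Hom}(H_i(M),\ZZ)\qquad\textnormal{for }i\leq d.
\]
These groups are free because the homology of the compact manifold $M$ is
finitely generated. As seen above, $H^i(M)=0$ for $i>d$. \qed

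\end{document}
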